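\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb Z}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}

\begin{document}

\title[A short proof of Stolarsky's conjecture]
{A short proof of Stolarsky's conjecture for polynomial values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $s_q(n)$ for the digit sum of $n$ in base $q$. Settling a conjecture
of Stolarsky, Hare, Laishram and Stoll proved that
\[ \liminf_{n\to\infty}\frac{s_q(p(n))}{s_q(n)}=0 \]
whenever $p\in\Z[x]$ has degree at least $2$ and positive leading
coefficient. We give a proof of a few lines that treats all such $p$ at
once, with no case distinction and no estimate of coefficients. We also
recover their bound for the least $n$ with $s_q(p(n))/s_q(n)<\varepsilon$,
and their lower bound for the number of such $n<N$, the latter with a
slightly larger exponent.
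\end{abstract}

\maketitle

\section{Introduction}

Fix a base $q\geq 2$ and write $s_q(n)$ for the sum of the $q$-ary digits
of $n$. Throughout,
\[ p(x)=a_hx^h+\dots+a_1x+a_0\in\Z[x],\qquad h\geq 2,\quad a_h>0, \]
and the lower coefficients may have either sign. We consider
$s_q(p(n))/s_q(n)$ only for positive integers $n$ with $p(n)>0$, which
excludes finitely many $n$.

Since $p(n)$ has about $h$ times as many digits as $n$, one expects it to
have the larger digit sum. Nevertheless, K.~Stolarsky~\cite{St78} showed in
1978 that $s_2(n^2)/s_2(n)$ takes arbitrarily small values, and he
conjectured the same for every higher power of $n$. K.~G.~Hare,
S.~Laishram and T.~Stoll~\cite{HLS} proved the conjecture in the following
general form.

\begin{theo}[Hare, Laishram and Stoll]\label{main}
For all $q$ and $p$ as above,
\[ \liminf_{n\to\infty}\frac{s_q(p(n))}{s_q(n)}=0. \]
More precisely, the ratio is at most $C_0/\log n$ for infinitely many $n$,
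where $C_0=C_0(p,q)$.
\end{theo}

The order $1/\log n$ is optimal, because $s_q(p(n))\geq1$ and
$s_q(n)\ll\log n$. Later, J.~C.~Saunders~\cite{Sa15} showed that
$s_q(n^2)/s_q(n)$ attains every positive rational value, and
S.-Y.~Mei~\cite{Me15} counted small values of $s_q(p_1(n))/s_q(p_2(n))$ for
two polynomials of different degrees.

The purpose of this note is to simplify the proof of Theorem~\ref{main}.
Our point of comparison is~\cite{HLS}; we have not examined the proofs
in~\cite{Me15}. From~\cite{HLS} we take the polynomial
\[ t_m(x)=mx^4+mx^3-x^2+mx+m \]
and the idea of evaluating it at a large power of $q$. The work there lies
in producing a composition with $p$ that has no negative coefficient, and
it is done in four stages. The square and the cube of $t_m$ are computed.
Higher powers are reduced to these two. A further inequality deals with the
linear term of $p$. Finally, if $p$ has a negative coefficient, it is
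replaced by a translate $p(x+b)$, and the digits of the translated argument
are counted anew.

All four stages can be replaced by one observation: \emph{as a polynomial
in $m$, the composition $p(t_m(x))$ has leading coefficient
$a_h(1+x)^h(1+x^3)^h$, in which no power of $x$ up to $x^{4h}$ is missing.}
The lower coefficients of $p$ therefore play no role, whatever their signs.
The resulting proof is in Section~\ref{sec:main}.

For pure powers, perturbation arguments of this kind are known. We recall
from the olympiad literature (Moscow 1994, cited from memory) that one
subtracts a small multiple of $x^2$ from $1+x+x^3+x^4$ to get a polynomial
with a negative coefficient whose square and cube have positive
coefficients. Stoll~\cite[Lemma~2.1]{St12} controls the signs in the powers
of a cubic by a dominant term, and then passes to general $p$ by a
translation. What we add is to apply the perturbation to the whole of
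$p(t_m(x))$, which makes the reduction to powers unnecessary.

The two quantitative refinements of Theorem~\ref{main} obtained
in~\cite{HLS} follow from the same construction. The first bounds the point
at which a small ratio first occurs. Put
\begin{equation}\label{mzero}
 \mu=\max_{0\leq i<h}\frac{|a_i|}{a_h},\qquad m_0=\lceil 2(h+\mu)\rceil .
\end{equation}

\begin{theo}\label{least}
If $0<\varepsilon<h(4h+1)$, then $s_q(p(n))/s_q(n)<\varepsilon$ for some
$n<B\cdot C^{1/\varepsilon}$, where
\[ B=(m_0+1)q^4,\qquad C=\bigl(2qa_h(4m_0)^h\bigr)^{16h+4}. \]
\end{theo}

We prove this in Section~\ref{sec:least}. The second refinement says that
small ratios occur for a positive power of the integers up to $N$.

\begin{theo}\label{count}
If $0<\varepsilon<h(4h+1)$, then as $N\to\infty$,
\[ \#\left\{n<N:\ \frac{s_q(p(n))}{s_q(n)}<\varepsilon\right\}
   \gg_{p,q,\varepsilon}N^{\alpha},\qquad
   \alpha=\frac{\varepsilon}{4h(4h+1)+\varepsilon}. \]
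\end{theo}

The set grows with $\varepsilon$, so a bound of this type holds for every
$\varepsilon>0$. The exponent worked out in~\cite{HLS} has $4(h+1)(4h+1)$
in place of $4h(4h+1)$. Theorem~\ref{count} is proved in
Section~\ref{sec:count}, and Section~\ref{sec:conc} contains two closing
remarks. None of the proofs relies on a result from the literature.

\section{Preliminaries and Proof of Theorem~\ref{main}}\label{sec:main}

We need only one fact about digits. A digit in base $q^k$ is a block of $k$
digits in base $q$, so for integers $d_j$ we have
\begin{equation}\label{blocks}
 s_q\Bigl(\sum_j d_jq^{jk}\Bigr)=\sum_j s_q(d_j)
 \qquad\text{if } 0\leq d_j<q^k \text{ for all } j.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $f(x)=(1+x)(1+x^3)$, so that $t_m(x)=mf(x)-x^2$. Since $h\geq2$, the
numbers $u+3v$ with $0\leq u,v\leq h$ cover $0,1,\dots,4h$. Hence all
$4h+1$ coefficients of $f(x)^h=(1+x)^h(1+x^3)^h$ are positive. Write
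\[ p(t_m(x))=\sum_{j=0}^{4h}c_jx^j,\qquad c_j=c_j(m)\in\Z. \]
As $m\to\infty$ we have, coefficient by coefficient,
\[ \frac{p(mf(x)-x^2)}{m^h}\longrightarrow a_hf(x)^h. \]
So we can fix an integer $m\geq1$ for which every $c_j$ is positive.

Now let $X=q^k>m$ and $n=t_m(X)$. The expansion of $n$ in base $X$ is
\begin{equation}\label{digits}
 n=mX^4+(m-1)X^3+(X-1)X^2+mX+m,
\end{equation}
and for large $k$ that of $p(n)$ is $\sum_j c_jX^j$. By~\eqref{blocks},
\[ s_q(n)\geq s_q(X-1)=(q-1)k,\qquad s_q(p(n))=\sum_{j=0}^{4h}s_q(c_j). \]
The last sum does not depend on $k$, so the ratio is $O(1/k)$ as
$k\to\infty$. Since $q^{4k}\leq n<q^{5k}$, both assertions follow.
\end{proof}

For example, take $q=10$ and $p(x)=x^2-x$. Here $m=3$ is large enough, and
$k=4$ gives
\begin{align*}
 n&=3\;0002\;9999\;0003\;0003,\\
 n^2-n&=9\;0018\;0003\;0012\;0034\;0009\;0004\;0015\;0006.
\end{align*}
Increasing $k$ lengthens the run of nines in $n$, but inserts only zeros
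into $n^2-n$.

\section{Proof of Theorem~\ref{least}}\label{sec:least}

To get explicit constants, we have to say how large $m$ must be. We keep
the notation of Section~\ref{sec:main}, and $m_0$ is as in~\eqref{mzero}.

\begin{lem}\label{explicit}
If $m\geq m_0$, then $0<c_j<2a_h(4m)^h$ for $0\leq j\leq 4h$.
\end{lem}

\begin{proof}
Write $F\preceq G$ if $G-F$ has no negative coefficient. We claim that
\[ g_1\cdots g_r\preceq f^r\qquad
   \text{for } r\geq2 \text{ and } g_1,\dots,g_r\in\{1,x^2,f\}. \]
For $r=2$, the product either equals $f^2$ or has degree at most $6$ and
coefficients in $\{0,1\}$, while all nine coefficients of $f^2$ are at
least $1$. For $r>2$, induction gives
$g_1\cdots g_r\preceq f^{r-2}(fg_r)\preceq f^r$.

Let $\gamma_j$ be the coefficient of $x^j$ in $f^h$, so that
$1\leq\gamma_j\leq f(1)^h=4^h$. Expand $\sum_i a_i(mf-x^2)^i$ by the
binomial theorem, and apply the claim with $r=h$ to each term other than
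$a_hm^hf^h$. This gives
\[ |c_j-a_hm^h\gamma_j|\leq
   \gamma_j\Bigl(\sum_{i=0}^h|a_i|(m+1)^i-a_hm^h\Bigr). \]
Summing a geometric series and using $(h+\mu)/m\leq1/2$, we find
\[ \sum_{i=0}^h|a_i|(m+1)^i\leq a_h(m+1)^h\Bigl(1+\frac{\mu}{m}\Bigr)
   \leq a_hm^he^{(h+\mu)/m}<2a_hm^h. \]
Thus $|c_j-a_hm^h\gamma_j|<a_hm^h\gamma_j$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{least}]
Given $m\geq m_0$, let $\ell$ be the least integer with
$q^\ell\geq2a_h(4m)^h$, and put
\[ k=\left\lfloor\frac{(4h+1)\ell}{\varepsilon}\right\rfloor+1,
   \qquad n_m=t_m(q^k). \]
Since $\varepsilon<h(4h+1)$, we have $k>\ell/h$ and hence $q^k>m$.
So~\eqref{digits} applies, and $s_q(n_m)\geq(q-1)k$.

By Lemma~\ref{explicit}, $0<c_j<q^\ell$ for all $j$. It follows that
$p(n_m)=\sum_jc_jq^{jk}$ is positive and has at most $(4h+1)\ell$ nonzero
digits. Indeed, for $k\geq\ell$ the $c_j$ occupy separate blocks, and for
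$k<\ell$ we have $p(n_m)\leq\sum_jc_jq^{j\ell}<q^{(4h+1)\ell}$. Therefore
\begin{equation}\label{ratio}
 \frac{s_q(p(n_m))}{s_q(n_m)}\leq\frac{(4h+1)\ell}{k}<\varepsilon.
\end{equation}
By~\eqref{digits} and the choice of $k$ and $\ell$,
\begin{equation}\label{size}
 mq^{4k}\leq n_m<(m+1)q^{4k}
 \leq(m+1)q^4\bigl(2qa_h(4m)^h\bigr)^{(16h+4)/\varepsilon}.
\end{equation}
The theorem is the case $m=m_0$.
\end{proof}

\section{Proof of Theorem~\ref{count}}\label{sec:count}

We let $m\geq m_0$ vary in the preceding construction. Since $k$ is a
nondecreasing function of $m$, the first two inequalities in~\eqref{size}
show that $n_m<n_{m+1}$. As $1/\alpha=1+h(16h+4)/\varepsilon$, the third
shows that
\[ n_m<Km^{1/\alpha},\qquad
   K=2q^4\bigl(2qa_h4^h\bigr)^{(16h+4)/\varepsilon}. \]
Hence the integers $n_m$ with $m_0\leq m\leq(N/K)^\alpha$ are distinct and
less than $N$, and they all satisfy~\eqref{ratio}. There are at least
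$(N/K)^\alpha-m_0$ of them. \qed

\section{Conclusions and further work}\label{sec:conc}

Because no translation is needed, the construction depends on $p$ only
through the sizes of $m$ and $k$. Taking $m=k$ removes this dependence too.
The single sequence
\[ w_k=k(q^k+1)(q^{3k}+1)-q^{2k} \]
satisfies $s_q(p(w_k))/s_q(w_k)\to0$ for \emph{every} $p\in\Z[x]$ of degree
at least $2$ with positive leading coefficient. Indeed,
$s_q(w_k)\geq(q-1)k$ by~\eqref{digits}, while Lemma~\ref{explicit}
and~\eqref{blocks} give $s_q(p(w_k))=O_{p,q}(\log k)$ for large $k$.

The proof of Theorem~\ref{count} uses only a one-parameter family of
integers, and we do not expect its exponent to be optimal. It would be
interesting to know the true order of growth of the counting function,
even for $q=2$ and $p(x)=x^2$.

\end{document}
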